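\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\dist}{dist}

\title{Nearly Tight Bounds for Distance and Routing Labels\\ of Median Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A distance labeling assigns binary strings to the vertices of a graph so that
the distance of two vertices is determined by their two strings. For trees
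with $n$ vertices, the optimal length is $\Theta(\log^2 n)$. In this paper we
show that the optimal length for median graphs is
$\log^2 n\,(\log\log n)^{\Theta(1)}$. More precisely, median graphs of
dimension at most $d\le\log n$ have labels of $\OO(\log^2 n\,\log 2d)$ bits,
computable in polynomial time, and some of them require
$\Omega(\log^2 n\,\sqrt{\log 2d})$ bits. Thus planar median graphs, and median
graphs of any fixed dimension, have labels of the same order as trees, while
general median graphs do not. We also consider labels that determine the first
edge of a shortest path when the numbering of the edges at each vertex is
prescribed. We show that their optimal length for median graphs is
$2^{\Theta(\sqrt{\log n\log\log n})}$. In particular, the polylogarithmic
routing labels known for cube-free median graphs do not extend to all median
graphs.
\end{abstract}

\section{Introduction}

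A connected graph is a median graph if, for any three vertices, exactly one
vertex lies on a shortest path between each two of them. Trees, grids and
hypercubes are the basic examples. Median graphs are also the 1-skeletons of
CAT(0) cube complexes and the domains of event structures \cite{BC08,BC93},
and in phylogenetics they display split systems that do not fit on a tree
\cite{DHHM}. A recurring question is how much of the simplicity of trees
survives in this larger class.

For subclasses, this question can be approached by decomposition. Seemann,
Moulton, Stadler and Hellmuth \cite{SMSH} showed, for instance, that planar
median graphs are built from cubes and square-graphs by gluing along
4-cycles. A quantitative version, which makes sense for all median graphs, asks
how many bits must be stored at each vertex so that distances or shortest
paths can be recovered from two vertices alone. For trees with $n$ vertices,
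optimal \emph{distance labels} have $\Theta(\log^2 n)$ bits \cite{Peleg,GPPR},
and optimal \emph{routing labels} with prescribed ports have
$\Theta(\log^2 n/\log\log n)$ bits \cite{FG,TZ}.

Let us recall what is known beyond trees. Square-graphs have distance labels of
$\OO(\log^2 n)$ bits \cite{CDV}. So do isometric subgraphs of products of
boundedly many trees, but the number of trees needed is unbounded even for
median graphs of bounded degree \cite{CH}. Chepoi, Labourel and Ratel
\cite{CLR} constructed distance and routing labels of $\OO(\log^3 n)$ bits for
median graphs of dimension two, and left the general case open. Berg\'e,
Ducoffe and Habib \cite{BDH} gave a distance oracle with $\OO(\log^3 n)$ bits
per vertex for all median graphs. It is not a labeling, since a query also
reads the data of other vertices.

In this paper, we determine both label lengths almost exactly. Let
$\lambda(n,d)$ be the optimal length of distance labels for median graphs with
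at most $n$ vertices and dimension at most $d$, where $1\le d\le\log n$. We
shall prove that, for absolute constants $c,c'>0$,
\[
 c\,\log^2 n\,\sqrt{\log 2d}\ \le\ \lambda(n,d)\ \le\ c'\log^2 n\,\log 2d .
\]
Every median graph has dimension at most $\log n$. Hence median graphs need
asymptotically longer labels than trees, but only by a factor between
$\sqrt{\log\log n}$ and $\log\log n$. We do not close this last gap. Routing
behaves quite differently: its optimal label length turns out to be
$2^{\Theta(\sqrt{\log n\log\log n})}$.

Several of our tools have earlier sources. We start from partitions of
halfspaces into chains, which underlie Eppstein's lattice embeddings
\cite{Epp}, and balance them by exponential reweighting as in the theory of
low-crossing paths \cite{CW}. Such paths were recently applied to set families
of locally bounded width by Gou et al.\ \cite{Gou}, following a suggestion of
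Tomon. Arguments of this kind lead to polylogarithmic labels, and the main work
here is to reach the exponent two. The lower bound for distances uses an
entropy form of the argument for trees in \cite{GPPR}, together with the
familiar recovery of weights from four distances \cite{GPPR,AGMW}. For routing,
we extend the use of heavy and light edges \cite{TZ}, count port numberings as
in \cite{FG}, and use a graph of Ruzsa--Szemer\'edi type \cite{RS}.

The paper proceeds as follows. Section~\ref{sec:pre} fixes notation. In
Section~\ref{sec:chains} we construct a nested sequence of chain partitions,
from which Section~\ref{sec:labels} derives the distance labels
(Theorem~\ref{thm:upper}). Section~\ref{sec:lower} contains the lower bound
(Theorem~\ref{thm:lower}), and Section~\ref{sec:routing} the two bounds for
routing (Theorems~\ref{thm:rupper} and~\ref{thm:rlower}). We end with some open
problems.

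\section{Preliminaries}\label{sec:pre}

\paragraph{Median Graphs and Halfspaces}
Graphs are finite and simple, $\dist$ is the shortest-path distance, and
$\log$ has base two. The \emph{dimension} of a median graph is the largest $d$
such that it contains the hypercube $Q_d$. Unless stated otherwise, $G=(V,E)$
is a median graph with $n\ge2$ vertices and dimension $d$, and
$L=\lceil\log n\rceil$.

A \emph{halfspace} is a set $\{x:\dist(x,u)<\dist(x,v)\}$ with $uv\in E$. Fix a
root $v_0\in V$. Let $\HH$ be the family of halfspaces not containing $v_0$,
and put $\HH_u=\{A\in\HH:u\in A\}$. A \emph{bundle} is a family of sets that
have a common element and are pairwise incomparable under inclusion. The empty
family counts as a bundle. The following facts are standard
\cite{Mul,BC93,BC08}. The bundles in $\HH$ are usually called families of
pairwise crossing halfspaces.

\begin{proposition}\label{prop:basic}
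The following statements hold.
\begin{enumerate}[noitemsep,label=(\arabic*)]
\item $\dist(u,v)=|\HH_u\triangle\HH_v|$ for all $u,v\in V$.
\item Every subfamily of $\HH_v$ that is closed under taking supersets in
$\HH$ equals $\HH_u$ for some $u\in V$.
\item $\HH$ contains exactly $n$ bundles, and the largest has $d$ members. In
particular, $|\HH|<n$ and $d\le\log n$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:grid}
A connected induced subgraph of a Cartesian product of paths that is closed
under coordinatewise medians is an isometric subgraph and a median graph.
Cartesian products of median graphs are median graphs.
\end{proposition}

The \emph{halfspace of an edge} $uv$ is the only member of
$\HH_u\triangle\HH_v$.

\paragraph{Chains}
We write a chain $C\subseteq\HH$ as $A_1\supsetneq\dots\supsetneq A_t$ and put
$A_{t+1}=\emptyset$. The set $A_1$ is its \emph{top}, and $C$ \emph{passes
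through} $u$ if $u\in A_1$. The \emph{position} $p_C(u)$ is the number of
members of $C$ that contain $u$. We use Dilworth's theorem and the greedy
algorithm for matroids \cite{Sch}. We also use Brualdi's theorem \cite{Bru}:
for bases $T,T'$ of a matroid there is a bijection $\pi\colon T\to T'$ such
that $T-A+\pi(A)$ is a base for every $A\in T$.

\paragraph{Labelings}
A \emph{distance labeling} for a class of graphs assigns a binary string to
each vertex of each graph in the class. One decoder, common to the whole class,
must return $\dist(u,v)$ when given the labels of two vertices $u,v$ of the
same graph. The \emph{length} is the maximum length of a label.

For routing, each graph comes with an arbitrary numbering of the edges at every
vertex $u$ by the \emph{ports} $1,\dots,\deg(u)$. The labels of a \emph{routing
labeling} may depend on this numbering. Given the labels of $u\ne v$, the
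decoder must return the port of an edge at $u$ that \emph{leads towards} $v$,
that is, begins a shortest path from $u$ to $v$. This is the fixed-port model.

Integers are stored in a self-delimiting code, so that $z$ occupies
$\OO(\log(2+|z|))$ bits.

\section{Nested Chain Partitions of Halfspaces}\label{sec:chains}

By Proposition~\ref{prop:basic}, computing a distance amounts to computing
$|\HH_u\cap\HH_v|$. If $\HH$ is partitioned into chains, this number is
$\sum_C\min\{p_C(u),p_C(v)\}$. We first make the number of non-zero terms
small.

\begin{lemma}\label{lem:partition}
Let $\FF\subseteq\HH$ and $w\ge1$, and suppose that every bundle in $\FF$ has
at most $w$ members. Then $\FF$ can be partitioned, in polynomial time, into
chains of which at most $7wL$ pass through any vertex.
\end{lemma}
\begin{proof}
Call a subfamily of $\FF$ independent if its members can be matched to distinct
proper supersets in $\FF$. This defines a transversal matroid. Let
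$\mathcal T$ be the set of complements of its bases, that is, the bases of the
dual matroid. Following the matching shows that each $T\in\mathcal T$ is the
set of tops of a chain partition of $\FF$.

Let $\mu$ be a probability measure on $V$, and put
$\FF^t=\{A\in\FF:\mu(A)>t\}$ for $t>0$. An antichain covers each vertex at most
$w$ times. By Dilworth's theorem, $\FF^t$ is thus a union of at most
$\min\{w/t,wn\}$ chains, and $|\FF^t|$ exceeds its rank by at most this number.
The greedy algorithm gives a base that contains a base of every $\FF^t$. Its
complement $T'\in\mathcal T$ satisfies
\begin{equation}\label{eq:greedy}
 \sum_{A\in T'}\mu(A)=\int_0^1|T'\cap\FF^t|\,dt\le w(1+\ln n)\le 2wL .
\end{equation}

Now take any $T\in\mathcal T$. Let $c(u)$ count its members containing $u$, and
put $Z=\sum_u2^{c(u)}$ and $\mu(u)=2^{c(u)}/Z$. Suppose that
$\sum_{A\in T}\mu(A)>6wL$. Choose $T'$ as in \eqref{eq:greedy} and
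$\pi\colon T\to T'$ by Brualdi's theorem. Replacing $A$ by $\pi(A)$ changes $Z$
by at most $Z(\mu(\pi(A))-\mu(A)/2)$. These bounds sum to less than $-Z$, so
some replacement decreases $Z$ by at least $Z/n$. Since $n\le Z\le n2^n$, after
$\OO(n^2)$ replacements we have $\sum_{A\in T}\mu(A)\le6wL$. Then
\[
 \max_u c(u)\le\log Z=\sum_u\mu(u)c(u)+\sum_u\mu(u)\log\frac1{\mu(u)}
 \le 6wL+L .\qedhere
\]
\end{proof}

A vertex may still lie on about $dL$ chains, and writing down a position may
take $L$ bits. We therefore store positions only modulo a small number, and
obtain the missing high-order information from a sparser family, which needs
fewer chains. Put $J=\lfloor\log d\rfloor+1$ and $w_j=2^{J-j}$ for
$0\le j\le J$. For $0\le j<J$ put
\[
 D_j=7w_jL,\qquad m_j=2^{\lceil L/w_{j+1}\rceil},
\]
and let
\[
 D=\sum_{j<J}D_j,\qquad M=\sum_{j<J}D_j\lceil\log(4D^2m_j)\rceil .
\]
As $w_{j+1}\le d\le L$, we have $D_j\log m_j\le28L^2$. Moreover, $D\le28dL$ and
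$d\log 2L=d\log 2d+d\log(L/d)\le L\log 2d+L$. Hence
\begin{equation}\label{eq:M}
 M=\OO(L^2\log 2d).
\end{equation}

\begin{lemma}\label{lem:levels}
One can find in polynomial time families
$\HH=\FF_0\supseteq\FF_1\supseteq\dots\supseteq\FF_J=\emptyset$ and chain
partitions $\CC_j$ of $\FF_j$ such that, for all $j<J$,
\begin{enumerate}[noitemsep,label=(\arabic*)]
\item at most $D_j$ chains of $\CC_j$ pass through any vertex, and
\item for each chain $A_1\supsetneq\dots\supsetneq A_t$ of $\CC_j$ there is a
residue class modulo $m_j$ such that $A_p\in\FF_{j+1}$ if and only if $p$ lies
in this class.
\end{enumerate}
\end{lemma}
\begin{proof}
We maintain that every bundle in $\FF_j$ has fewer than $w_j$ members. This
holds for $j=0$, and for $j=J$ it means $\FF_J=\emptyset$. Given $\FF_j$, take
$\CC_j$ from Lemma~\ref{lem:partition} and choose the residue classes
independently and uniformly. The members of a bundle lie in distinct chains.
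So a bundle with $w_{j+1}$ members survives in $\FF_{j+1}$ with probability
$m_j^{-w_{j+1}}\le1/n$. There are fewer than $n$ such bundles by
Proposition~\ref{prop:basic}(3), and thus for some choice none survives. The
bundles can be listed, being the families of minimal members of the $\HH_u$.
Hence the method of conditional expectations finds such a choice.
\end{proof}

Fix these partitions, and call the chains in $\CC_j$ the chains of \emph{level}
$j$. Residues do not tell us which of two positions is smaller. To make such
comparisons cheap, we shall locate a vertex on a chain relative to its location
on a chain of the next level.

\begin{definition}
A \emph{step} is a pair $e=(C,p)$, where $C$ is a chain
$A_1\supsetneq\dots\supsetneq A_t$ of some level $j$ and $1\le p\le t$. Its
\emph{slab} is $S_e=A_p\setminus A_{p+1}$. A \emph{window} for $e$ is a set
$A_a\setminus A_b$ with $1\le a\le p<b\le t+1$ such that $b=t+1$, or $A_a$ and
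$A_b$ belong to a common chain of level $j+1$.
\end{definition}

The slabs of a chain are non-empty and partition its top, and every window for
$e$ contains $S_e$.

\begin{lemma}\label{lem:windows}
For each chain $C$ of level $j$ one can choose, in polynomial time, a window
$W_e$ for each step $e$ of $C$ such that every vertex lies in $W_e$ for at most
$4D^2m_j$ of these steps.
\end{lemma}
\begin{proof}
If $A_p\in\FF_{j+1}$, colour the index $p$ by the chain of level $j+1$ that
contains $A_p$. All these chains pass through the vertices of $A_t$, so there
are at most $D$ colours. Among any $m_j$ consecutive indices one is coloured.
If no index is coloured, then $t<m_j$ and we take $W_e=A_1$ for all steps.

Otherwise, for each colour $c$, cut $\{1,\dots,t\}$ immediately before every
index of colour $c$, and call the resulting intervals \emph{$c$-blocks}. Each
index picks a shortest block containing it, among the blocks of all colours.

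We claim that a block $Q$ is picked by at most $(D+1)m_j$ indices. List these
indices in increasing order. For each colour $c$ they lie in $c$-blocks of
length at least $|Q|$, and at most two such blocks meet $Q$. So the $c$-block
changes at most once along the list. The list therefore splits into at most
$D+1$ runs in which no block changes. There is no coloured index after the
first index of a run and up to its last. Thus a run has at most $m_j$ indices,
which proves the claim.

Suppose $p$ picks the block $\{a,\dots,b-1\}$. Give the step $(C,p)$ the window
$A_a\setminus A_b$ if $a>1$, and the window $A_1$ if $a=1$. A vertex with
position $q$ lies in this window only if the picked block contains $q$ or $1$.
There are at most $2D$ such blocks, and $2D(D+1)m_j\le4D^2m_j$.
\end{proof}

Fix such windows. We next weight the vertices so that, for every vertex, the
slabs containing it are on the whole not much lighter than their windows. We
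write $\nu(X)=\sum_{u\in X}\nu(u)$.

\begin{lemma}\label{lem:weights}
One can find in polynomial time positive integers $\nu(u)$, $u\in V$, with
$\nu(V)\le2n$ such that every vertex $u$ satisfies
\[
 \gamma(u):=\sum_{e:\,u\in S_e}\log\frac{\nu(W_e)}{\nu(S_e)}\le 2M+2D ,
\]
where the sum is over the steps of all levels.
\end{lemma}
\begin{proof}
For positive weights $\nu$ let
$\Phi(\nu)=\sum_e\nu(S_e)\log(\nu(W_e)/\nu(S_e))\ge0$. By concavity of the
logarithm and Lemma~\ref{lem:windows}, the steps of a chain of level $j$ with
top $A_1$ contribute at most
\[
 \nu(A_1)\log\frac{\sum_e\nu(W_e)}{\nu(A_1)}\le\nu(A_1)\log(4D^2m_j).
\]
Lemma~\ref{lem:levels}(1) now gives $\Phi(\nu)\le M\nu(V)$.

Start with $\nu\equiv1$. While some vertex $u$ has $\gamma(u)>2M+2D$, increase
$\nu(u)$ by one. Terms of $\Phi$ with $u\notin S_e$ do not decrease. If
$u\in S_e$, and $x=\nu(S_e)$ and $y=\nu(W_e)$ are the old values, then the term
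changes by
\[
 (x+1)\log\frac{y+1}{x+1}-x\log\frac yx
 \ \ge\ \log\frac yx-(x+1)\log\Bigl(1+\frac1x\Bigr)\ \ge\ \log\frac yx-2 .
\]
There are at most $D$ such terms, so $\Phi$ grows by more than $2M$. After $k$
rounds we have $2Mk\le\Phi(\nu)\le M(n+k)$. Thus the process stops after at
most $n$ rounds.
\end{proof}

\section{Construction of Distance Labels}\label{sec:labels}

The label of $u$ will contain one \emph{record} for each of the at most $D$
chains through $u$, grouped by level. A pointer to another record of the same
label takes $\OO(\log D)$ bits. We first show how to recognize a chain that
occurs in two labels.

\begin{lemma}\label{lem:names}
With $\OO(M)$ bits per vertex, one can determine which records of $u$ and $v$
belong to the same chain.
\end{lemma}
\begin{proof}
Fix a level $j$. For a top $A$ of this level, let its parent $A^+$ be a set of
least cardinality among $V$ and the tops of level $j$ that properly contain
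$A$. This defines a tree with root $V$. Number the children of each node
$1,2,\dots$ by non-increasing cardinality, and let $i(A)$ be the number of $A$.
The children cover each vertex at most $D_j$ times, so
$i(A)\le D_j|A^+|/|A|$.

If $u\in A$, then $u\in A^+$. In the record of the chain with top $A$, store
$i(A)$ and a pointer to the record for $A^+$, or a mark if $A^+=V$. Following
the pointers gives the sequence of numbers from the root to $A$, which
identifies the chain.

By Dilworth's theorem, the tops of level $j$ containing $u$ can be partitioned
into at most $w_j$ nested sequences. If $A\subsetneq A'$ are consecutive in such
a sequence, then $|A^+|\le|A'|$. So the product of the ratios $|A^+|/|A|$ along
a sequence is at most $n$. Hence $\sum_{A\ni u}\log i(A)\le D_j\log D_j+w_jL$,
and all levels together need $\OO(D\log D)\subseteq\OO(M)$ bits.
\end{proof}

\begin{lemma}\label{lem:keys}
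With $\OO(M)$ further bits per vertex, one can store an integer $\kappa_C(u)$
for every chain $C$ through $u$ such that, if $C$ passes through $u$ and $v$
and $p_C(u)<p_C(v)$, then $\kappa_C(u)>\kappa_C(v)$.
\end{lemma}
\begin{proof}
Let $\nu$ be as in Lemma~\ref{lem:weights}. Write $p=p_C(u)$ and $e=(C,p)$. It
suffices to ensure that
\begin{equation}\label{eq:key}
 \nu(A_{p+1})<\kappa_C(u)\le\nu(A_p).
\end{equation}
We treat the levels in decreasing order. Let $W_e=A_a\setminus A_b$. We first
find a known integer $\kappa$ with $\nu(A_b)\le\kappa\le\nu(A_a)$. If
$A_b=\emptyset$, take $\kappa=0$. Otherwise $A_a$ and $A_b$ lie on a chain $C'$
of the next level. As $u\in A_a\setminus A_b$, the smallest member of $C'$
containing $u$ is a subset of $A_a$, and the member after it contains $A_b$. By
\eqref{eq:key} for $C'$, we can take $\kappa=\kappa_{C'}(u)$.

Let $k=\lfloor\log\nu(S_e)\rfloor\le L+1$. The range in \eqref{eq:key} consists
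of $\nu(S_e)\ge2^k$ consecutive integers. So it contains a number
$\kappa_C(u)=\kappa+z2^k$ with $z\in\mathbb Z$, and
\[
 |z|\le\nu(W_e)/2^k\le2\nu(W_e)/\nu(S_e).
\]
Store $k$, $z$, and a pointer to the record of $C'$ if $A_b\neq\emptyset$. In
total this takes $\OO(D\log D+\gamma(u))\subseteq\OO(M)$ bits.
\end{proof}

We can now assemble the labels.

\begin{theorem}\label{thm:upper}
Median graphs with $n$ vertices and dimension $d$ have a distance labeling of
length $\OO(\log^2 n\,\log 2d)$, and hence of length
$\OO(\log^2 n\,\log\log n)$. The labels can be computed deterministically in
time polynomial in $n$, and decoded in time polynomial in $\log n$.
\end{theorem}
\begin{proof}
Put $q_j=2D_jm_j$. The label of $u$ consists of $n$, $d$, $|\HH_u|$, the data of
Lemmas~\ref{lem:names} and~\ref{lem:keys}, and the residue $p_C(u)\bmod q_j$ for
each level $j$ and each $C\in\CC_j$ through $u$. The residues take
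$\OO(\sum_jD_j\log q_j)\subseteq\OO(M)$ bits, so the length is as claimed by
\eqref{eq:M}.

Given the labels of $u$ and $v$, let
\[
 x_j=|\FF_j\cap\HH_u\cap\HH_v|=\sum_{C\in\CC_j}\min\{p_C(u),p_C(v)\}.
\]
Only chains through both vertices contribute, and Lemma~\ref{lem:names}
identifies them. On each of them, a vertex with the larger value of $\kappa_C$
attains the minimum. Thus the labels determine $x_j\bmod q_j$.

By Lemma~\ref{lem:levels}(2), the number of members of $\FF_{j+1}$ among the
first $p$ members of a chain of level $j$ differs from $p/m_j$ by less than one.
At most $D_j$ chains contribute to $x_j$, and so
\[
 |x_j-m_jx_{j+1}|<D_jm_j=q_j/2 .
\]
Therefore $x_{j+1}$ and $x_j\bmod q_j$ determine $x_j$. Starting from $x_J=0$,
the decoder computes $x_{J-1},\dots,x_0$ and returns $|\HH_u|+|\HH_v|-2x_0$.
\end{proof}

Trees require $\Omega(\log^2 n)$ bits \cite{GPPR}, and $Q_4$ is not planar. We
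thus obtain

\begin{corollary}
The optimal length of distance labels is $\Theta(\log^2 n)$ for planar median
graphs, for cube-free median graphs, and for the median graphs of dimension at
most $d$, for any fixed $d\ge1$.
\end{corollary}

\section{Median Graphs that Require Longer Labels than Trees}\label{sec:lower}

In this section, we show that a dependence on the dimension is unavoidable. Our
graphs are Buneman graphs of weighted intervals. The weights come in $K$ classes
of very different magnitudes, and each class will force
$\Omega(\log^2 n/\sqrt K)$ bits into the labels. To keep the graph small, the
product of the weights in each bundle must be small. This is achieved by the
following planar pattern.

Fix integers $K\ge2$ and $s\ge2^{7K}$. Put $\eta=1/(12\sqrt K)$,
$r_j=\eta2^{-j}$, and
\[
 \varphi(x,y)=\min\{|x|,|y|\}^{1/3}\max\{|x|,|y|\}^{2/3}.
\]
Let $\Gamma_j$ be the set of centres of the $4^j$ squares of side $2^{-j}$ that
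tile the unit square.

\begin{lemma}\label{lem:pattern}
There are sets $P_j\subseteq\Gamma_j$, $K<j\le2K$, with $|P_j|\ge4^j/2$, such
that any $q\in P_i$ and $p\in P_j$ that differ in both coordinates satisfy
$\varphi(p-q)\ge\max\{r_i,r_j\}$.
\end{lemma}
\begin{proof}
Obtain $P_j$ from $\Gamma_j$ by deleting every $p$ with $\varphi(p-q)<r_i$ for
some $q\in\Gamma_i$, $K<i<j$. This gives the inequality for $i\ne j$. For $i=j$
it holds because both coordinates differ by at least $2^{-j}$.

If $i<j$, the coordinates of $2^{j+1}(p-q)$ are odd integers. With
$R=2^{j+1}r_i$, a fixed $q\in\Gamma_i$ therefore deletes at most
\[
 8\,\bigl|\{(x,y)\in\mathbb Z^2:1\le x\le y,\ xy^2<R^3\}\bigr|
 \le8\sum_{1\le x<R}\sqrt{R^3/x}\le16R^2
\]
points. Summing over $q$ and $i$, at most $64K\eta^24^j<4^j/2$ points are
deleted.
\end{proof}

Let $N=2^s$, and write $(a,b]$ for the set of integers $x$ with $a<x\le b$. A
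\emph{scale} is an even integer $i$ with $2K+1\le i\le s-2$. There are at least
$s/4$ scales. For each scale $i$, split $(0,N]$ into \emph{segments}
$(t,t+2^{i+2}]$. For each segment, each $j$ and each $(x,y)\in P_j$, form the
interval
\[
 I=\bigl(t+2^ix,\ t+3\cdot2^i+2^iy\bigr].
\]
We say that $I$ has scale $i$, \emph{class} $j(I)=j$ and \emph{resolution}
$\rho(I)=i-j$. Its endpoints are odd multiples of $2^{\rho(I)-1}$, and thus
multiples of $2^{i-2K-1}$. Its length lies strictly between $2^{i+1}$ and
$2^{i+2}$. Let $\II$ be the family of all these intervals.

\begin{lemma}\label{lem:bundles}
The family $\II$ contains at most $2^{8s}$ bundles. Each bundle $\mathcal B$
has at most $2^{7K}$ members and satisfies
$\sum_{I\in\mathcal B}r_{j(I)}\le14$.
\end{lemma}
\begin{proof}
The members of a bundle can be ordered so that both endpoints increase
strictly. Let $I_0=(a_0,b_0]$ be a shortest member of a non-empty bundle, and
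let $i_0$ be its scale. Every other member $(a,b]$ has $a_0<a<b_0$ or
$a_0<b<b_0$. Call it a \emph{right} or a \emph{left} member, accordingly.

Intervals of scale at least $i_0+2K+3$ have endpoints divisible by
$2^{i_0+2}>b_0-a_0$. So at most one right and one left member have such a scale.
All other members have one of the $K+2$ scales $i_0,i_0+2,\dots,i_0+2K+2$, and
come from the segment of that scale which contains $I_0$. This leaves at most
$2(K+2)16^K\le2^{7K}-2$ candidates. Hence a bundle has at most $2^{7K}\le s$
members. As $|\II|<N^2$, there are at most $1+N^62^s\le2^{8s}$ bundles.

Consider the right members of a fixed scale $i$. They come from points
$p_1,\dots,p_k$ of the pattern that increase strictly in both coordinates.
Write $p_{h}-p_{h-1}=(x_h,y_h)$. Then $\sum x_h\le2^{i_0+2-i}$ and
$\sum(x_h+y_h)\le2$. By Lemma~\ref{lem:pattern} and H\"older's inequality, all
these members but the first contribute at most
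\[
 \sum_{h=2}^kx_h^{1/3}(x_h+y_h)^{2/3}\le2^{4/3}\,2^{-(i-i_0)/3}
\]
to $\sum r_{j(I)}$. Summing over even $i-i_0\ge0$ gives less than $6.9$. The
same holds for left members, with the coordinates exchanged. We have omitted
$I_0$ and at most $2(K+3)$ first members, and these contribute at most
$(2K+7)\eta2^{-K-1}<0.2$.
\end{proof}

Put $\ell=\lfloor\eta s4^{-K}\rfloor$ and $\ell_j=2^{2K-j}\ell$. Our
assumptions on $K$ and $s$ give
\[
 8K\le\ell_j\le sr_j\qquad\text{and}\qquad 2^j\ell_j\ge\eta s/2
 \qquad(K<j\le2K).
\]
A \emph{weighting} $w$ assigns to every $I\in\II$ an integer
$1\le w(I)\le2^{\ell_{j(I)}}$. Let $G_w$ be the subgraph of the grid
$\prod_{I\in\II}\{0,\dots,w(I)\}$ induced by the vectors $f$ with the following
property: if $f(I)>0$, then $f(I')=w(I')$ for all $I'\supsetneq I$, and
$f(I')=0$ for all $I'$ disjoint from $I$.

\begin{lemma}\label{lem:Gw}
$G_w$ is an isometric subgraph of the grid. It is a median graph with at most
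$2^{22s}$ vertices and dimension at most $2^{7K}$.
\end{lemma}
\begin{proof}
The defining property is preserved by coordinatewise medians. It is also
preserved by lowering $f$ by one at a minimal interval of its support, so $G_w$
is connected. Thus Proposition~\ref{prop:grid} applies.

A vertex $f$ is determined by the minimal intervals of its support and its
values on them. These intervals intersect pairwise and hence form a bundle. By
Lemma~\ref{lem:bundles}, there are at most $2^{8s}2^{14s}$ vertices.

Finally, two edges at a vertex of a hypercube span a unit square of the grid, in
coordinates $I\ne I'$ say. The defining property, applied to its corners, shows
that $I$ and $I'$ intersect and are incomparable. So a hypercube $Q_k$ yields a
bundle with $k$ members.
\end{proof}

A \emph{terminal} is an integer $x\in(-N,2N]$. It represents the vertex of
$G_w$ with $f(I)=w(I)$ if $x\in I$ and $f(I)=0$ otherwise. Different terminals
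may represent the same vertex. The distance of two terminals is the total
weight of the intervals containing exactly one of them. For terminals
$x<x'\le y<y'$, it follows that
\begin{equation}\label{eq:four}
 \dist(x,y)+\dist(x',y')-\dist(x,y')-\dist(x',y)
 =2\sum_{\substack{(a,b]\in\II\\ x\le a<x',\ y\le b<y'}}w((a,b]).
\end{equation}

\begin{lemma}\label{lem:entropy}
If the graphs $G_w$ have a distance labeling of length $\lambda$, then
$\lambda+1\ge s^2\sqrt K/9216$.
\end{lemma}
\begin{proof}
Choose the weights independently and uniformly. Let $\mathbf w_\rho$ and
$\mathbf w_{\ge\rho}$ be the tuples of weights of the intervals of resolution
$\rho$ and at least $\rho$, respectively. Let $\Lambda(S)$ be the tuple of labels
of a set $S$ of terminals. We write $H$ for Shannon entropy.

Let $0\le\rho<s$, and let $S$ consist of the terminals in one residue class
modulo $2^\rho$. We claim that
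\begin{equation}\label{eq:learn}
 H(\mathbf w_\rho\mid\Lambda(S),\mathbf w_{\ge\rho+1})
 \le\tfrac34H(\mathbf w_\rho).
\end{equation}
Let $I=(a,b]$ have resolution $\rho$, scale $i$ and class $j$. Take $x,y\in S$
with $x\le a<x'=x+2^\rho$ and $y\le b<y'=y+2^\rho$. Then $x',y'\in S$ and
$x'\le y$, so $\Lambda(S)$ determines the sum in \eqref{eq:four}. The length of
any interval in this sum differs from $b-a$ by less than $2^{\rho+1}\le2^i$.
Since scales are even, its scale is $i$. The only one of resolution $\rho$ is
$I$, and the weights of those of larger resolution are given. Those of smaller
resolution have class greater than $j$, and thus weight at most $2^{\ell_j/2}$.
There are fewer than $4^K$ of them, because their endpoints are multiples of
$2^{i-2K-1}$ and $\rho\le i-K-1$. Hence at most
$4^K2^{\ell_j/2}\le2^{3\ell_j/4}$ values remain possible for $w(I)$. Summing
over $I$ proves \eqref{eq:learn}.

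By independence of the weights and symmetry of mutual information,
\eqref{eq:learn} gives
\[
 H(\Lambda(S)\mid\mathbf w_{\ge\rho})
 \le H(\Lambda(S)\mid\mathbf w_{\ge\rho+1})-\tfrac14H(\mathbf w_\rho).
\]
For $0\le\rho\le s$, let $h_\rho$ be the sum of
$H(\Lambda(S)\mid\mathbf w_{\ge\rho})$ over the $2^\rho$ residue classes $S$.
Each class modulo $2^\rho$ is the union of two classes modulo $2^{\rho+1}$. By
subadditivity of entropy,
\[
 h_\rho\le h_{\rho+1}-2^{\rho-2}H(\mathbf w_\rho).
\]
Since $h_0\ge0$ and $h_s\le3N(\lambda+1)$, we obtain
\[
 3N(\lambda+1)\ge\sum_{I\in\II}2^{\rho(I)-2}\ell_{j(I)}
 \ge\sum_{i,j}\frac N{2^{i+2}}\cdot\frac{4^j}2\cdot2^{i-j-2}\ell_j
 \ge\frac{Ks}4\cdot\frac{N\eta s}{64}.
\]
Substituting the value of $\eta$ completes the proof.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $1\le d\le\log n$. Every distance labeling for the median graphs with at
most $n$ vertices and dimension at most $d$ has length
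$\Omega(\log^2 n\,\sqrt{\log 2d})$. In particular, general median graphs
require $\Omega(\log^2 n\,\sqrt{\log\log n})$ bits.
\end{theorem}
\begin{proof}
For $d<2^{20}$ this follows from the bound for trees \cite{GPPR}. Otherwise put
$K=\lfloor(\log d)/10\rfloor\ge2$ and $s=\lfloor(\log n)/22\rfloor$. Then
$s\ge2^{10K}/22-1\ge2^{7K}$, and Lemmas~\ref{lem:Gw} and~\ref{lem:entropy}
apply.
\end{proof}

\section{Routing Labels}\label{sec:routing}

A vertex cannot afford to store the ports of all its edges. It will store some
of them, and the remaining cases will be stored by the destination. Suppose that
some edges at each vertex $u$ are \emph{listed at $u$}, including all those
whose halfspace contains $u$. We say that $u\ne v$ is \emph{stuck for} $v$ if no
edge listed at $u$ leads towards $v$.

\begin{lemma}\label{lem:stuck}
If $u$ is stuck for $v$, then $\HH_u\subseteq\HH_v$, and every maximal member
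of $\HH_v\setminus\HH_u$ is the halfspace of an edge at $u$ that is not listed
at $u$.
\end{lemma}
\begin{proof}
If $A$ were a minimal member of $\HH_u\setminus\HH_v$, it would be minimal in
$\HH_u$. By Proposition~\ref{prop:basic}, $\HH_u-A$ would then belong to a
neighbour of $u$ closer to $v$, reached by a listed edge. So
$\HH_u\subseteq\HH_v$. If $A$ is maximal in $\HH_v\setminus\HH_u$, then
$\HH_u+A$ is closed under supersets. It thus belongs to a neighbour of $u$
closer to $v$, and the edge to this neighbour is not listed.
\end{proof}

Note that the halfspaces of the edges at $u$ form two antichains, namely those
that contain $u$ and those that do not. Indeed, the former are minimal in
$\HH_u$ and the latter are maximal in $\HH\setminus\HH_u$.

\begin{theorem}\label{thm:rupper}
Median graphs with $n$ vertices and dimension $d$ have a routing labeling of
length
\[
 \min\Bigl\{2^{\sqrt{\log n\,\log(d+1)}},\ (20L)^d\Bigr\}\cdot L^{\OO(1)}.
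\]
This is $2^{\OO(\sqrt{\log n\log\log n})}$ in general, and polylogarithmic for
fixed $d$.
\end{theorem}
\begin{proof}
Each vertex stores an identifier and its distance label from
Theorem~\ref{thm:upper}. For every edge listed at $u$, the vertex $u$ stores the
port and the distance label of the other end. For every $u$ that is stuck for
$v$, the vertex $v$ stores the identifier of $u$ and a port at $u$ leading
towards $v$. This is a routing labeling, since the distance labels show whether
a listed edge leads towards $v$. It remains to choose the listed edges so that
both lists are short. We give two choices.

\smallskip\noindent\emph{First choice.}
Let $B=2^{\sqrt{\log n\,\log(d+1)}}$. Call $A\in\HH$ \emph{heavy} for a
non-empty set $X\subseteq V$ if $|A\cap X|\ge|X|/B$, and \emph{light} otherwise.
Let $\XX(v)$ be the smallest family that contains $V$ and is closed under the
following rule: if $X\in\XX(v)$, and $A$ is a maximal light halfspace for $X$
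with $v\in A$, then $X\cap A\in\XX(v)$. For each $X$ these halfspaces $A$ form a
bundle. All members of $\XX(v)$ contain $v$, and each application of the rule
divides the cardinality by more than $B$. Hence
\[
 |\XX(v)|\le(d+1)^{\log n/\log B}=B .
\]

Let $X(u)$ be a smallest member of $\XX(u)$. Then all members of $\HH_u$ are
heavy for $X(u)$, as otherwise the rule would apply to $X(u)$. List at $u$ the
edges whose halfspace is heavy for $X(u)$. An antichain covers each vertex at
most $d$ times, so at most $2dB$ edges are listed.

Let $u$ be stuck for $v$. By Lemma~\ref{lem:stuck}, $\HH_u\subseteq\HH_v$, and
so $X(u)\in\XX(u)\subseteq\XX(v)$. By the same lemma, the maximal members of
$\HH_v\setminus\HH_u$ are light for $X(u)$, and hence so are all its members.
Thus $\HH_u$ consists precisely of the members of $\HH_v$ that are heavy for
$X(u)$. It follows that $v$ and $X(u)$ determine $u$, and at most $B$ vertices
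are stuck for $v$.

\smallskip\noindent\emph{Second choice.}
Partition $\HH$ by Lemma~\ref{lem:partition} with $w=d$. List at $u$ the edges
whose halfspace lies on a chain through $u$. There are at most $14dL$ of them.
If $u$ is stuck for $v$, then every maximal member of $\HH_v\setminus\HH_u$ is
a top. Otherwise the top of its chain would contain $u$, contrary to
Lemma~\ref{lem:stuck}. These maximal members form a bundle, and together with
$v$ they determine $u$. So at most
$\sum_{i\le d}\binom{7dL}{i}\le(7eL)^d\le(20L)^d$ vertices are stuck for $v$.
\end{proof}

We now show that the general bound is optimal up to the constant in the
exponent. The \emph{simplex graph} of a graph $\Gamma$ has the cliques of
$\Gamma$, including the empty one, as vertices. Two cliques are adjacent if
their symmetric difference has one element. It is a median graph \cite{BV}, in
which the distance is the size of the symmetric difference.

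\begin{theorem}\label{thm:rlower}
Every routing labeling for the median graphs with at most $n$ vertices has
length $2^{\Omega(\sqrt{\log n\log\log n})}$.
\end{theorem}
\begin{proof}
Let $k\ge3$, and let $p$ be a prime with $k^k/2<p\le k^k$. For
$x\in\mathbb F_p^2$ and $t\in\mathbb F_p$ put
\[
 Q(x,t)=\{(i,\ x+i\cdot(t,t^2)):1\le i\le k\}.
\]
Let $\Gamma$ be the graph on $\{1,\dots,k\}\times\mathbb F_p^2$ in which two
vertices are adjacent if they lie in a common set $Q(x,t)$. Since $p>k$, each
edge lies in exactly one such set.

Consider a triangle of $\Gamma$ whose vertices have first coordinates $i,j,l$.
Its edges give points $\alpha,\beta,\gamma$ of the parabola $\{(t,t^2)\}$ with
$(j-i)\alpha+(l-j)\beta+(i-l)\gamma=0$. The coefficients are non-zero and sum to
zero, and no three distinct points of the parabola are collinear. So
$\alpha=\beta=\gamma$, and the triangle lies in one set $Q(x,t)$. Consequently
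every clique lies in such a set, and $\Gamma$ has at most $2^kp^3$ cliques. Let
$G$ be the Cartesian product of $k$ copies of the simplex graph of $\Gamma$. It
is a median graph with at most $k^{4k^2}$ vertices.

A \emph{source} is a vertex of $G$ all of whose coordinates are one-element
cliques. A \emph{target} is a vertex $(Q(x_1,t),\dots,Q(x_k,t))$, with the same
$t$ in all coordinates. There are $\sigma=k^kp^{2k}$ sources and
$p^{2k+1}\le\sigma$ targets. For a source $u$ and each $t\in\mathbb F_p$, exactly
one target $v_t$ with parameter $t$ contains $u$ in every coordinate. Exactly
$g=k(k-1)$ edges at $u$ lead towards $v_t$. These $p$ sets of edges are
disjoint, because an edge of $\Gamma$ determines $t$.

Fix any assignment of labels of length at most $\lambda$ to the sources and
targets, and number the edges at each vertex independently and uniformly at
random. At a source $u$, the decoder names $p$ ports for the targets $v_t$. They
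can all be correct only if they are distinct. As $\deg(u)\ge gp$, the
probability that they are all correct is at most
\[
 \prod_{i=0}^{p-1}\frac g{gp-i}\le(2/p)^p .
\]
So the assignment is correct with probability at most $(2/p)^{p\sigma}$. There
are at most $2^{2\sigma(\lambda+1)}$ assignments, and a routing labeling of
length $\lambda$ provides a correct one for every numbering. Hence
\[
 \lambda+1\ge\frac p2\log\frac p2=2^{\Omega(k\log k)}.
\]
Given a large $n$, take the largest $k$ with $k^{4k^2}\le n$. Then
$k\log k=\Theta(\sqrt{\log n\log\log n})$.
\end{proof}

\section{Summary and Outlook}

We have compared median graphs with trees in terms of the information that must
be stored at a vertex. By Theorems~\ref{thm:upper} and~\ref{thm:lower}, distance
labels have optimal length $\log^2 n\,(\log\log n)^{\Theta(1)}$. Moreover, for
$1\le d=d(n)\le\log n$, we have $\lambda(n,d)=\Theta(\log^2 n)$ if and only if
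$d$ is bounded. By Theorems~\ref{thm:rupper} and~\ref{thm:rlower}, routing labels
have optimal length $2^{\Theta(\sqrt{\log n\log\log n})}$.

The first open question is whether the true dependence of $\lambda(n,d)$ on $d$
is $\sqrt{\log 2d}$, $\log 2d$, or something in between. It would also be
interesting to know whether the labels of Theorem~\ref{thm:upper} can be
computed in quasilinear time, like the oracle of \cite{BDH}. Furthermore,
Theorem~\ref{thm:rlower} relies on the ports being prescribed. We do not know
the optimal length when the labeling may choose how to assign the ports
$1,\dots,\deg(u)$.

Finally, it is asked in \cite{SMSH} whether results on planar median graphs
extend to planar partial cubes. For distance labels they do not, by a standard
counting argument. Place points $x_0,\dots,x_k,y_0,\dots,y_k$ in this order on a
circle. For each pair $1\le i,j\le k$, either draw a line through the open arcs
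$x_{i-1}x_i$ and $y_{j-1}y_j$ or omit it. The region graph of the resulting
arrangement is a planar partial cube with $n=\OO(k^4)$ vertices, in which
distances count separating lines. As in \eqref{eq:four}, the labels of the
regions containing the $2k+2$ points determine all $k^2$ choices, so some label
has $\Omega(n^{1/4})$ bits. We leave open whether $1/4$ is the correct exponent
for this class.

\end{document}
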